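\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Skein}{\mathcal{S}}
\newcommand{\Nich}{\mathcal{B}}
\newcommand{\St}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Con}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

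\title{A Madsen--Weiss Theorem for Admissible Skein Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stable homology of mapping class groups with coefficients in the dual admissible skein modules of graded pointed Hopf algebras over abelian groups, and of small quantum groups. Apart from a finite dimensional boundary factor, it has the size of a free algebra on the Miller--Morita--Mumford classes and on shifted copies of the homology of the Hopf algebra. For a small quantum group the new generators are indexed by functions on the nilpotent cone.
\end{abstract}

\maketitle

\section*{Introduction}
A representation of a mapping class group is a local system on a moduli space of curves, and one of its basic invariants is its homology. For a few families of coefficients this homology is known in the limit of large genus. With trivial coefficients it is the space $\MM$ dual to the polynomial ring on the Miller--Morita--Mumford classes, by the theorem of Madsen and Weiss \cite{MW}. Symplectic coefficients were treated by Looijenga \cite{Lo} and Kawazumi \cite{Ka}, and Prym coefficients by Putman \cite{Pu} and Zhong \cite{Zh}. For surfaces mapping to a simply connected space $X$, Cohen and Madsen \cite{CM} found that the rational stable homology is free on the positive part of $H_*(BSO(2))\otimes H_*(X)$, shifted down by two.

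Non-semisimple quantum topology supplies coefficients of another kind. Costantino, Geer and Patureau-Mirand \cite{CGP} attach an admissible skein module to a surface and an ideal in a pivotal category, and the mapping class group acts on it. For projective ideals these modules are state spaces of TQFTs \cite{CGPV} and conformal blocks of Drinfeld centers \cite{MSWY}. The paper \cite{CGP} also draws attention to the representations coming from non-unimodular categories, especially quantum Borel subalgebras. The dimensions of all these representations grow exponentially with the genus, so the theory of polynomial coefficient systems does not apply to them. The purpose of this paper is to compute their stable homology.

Here is a summary of the results. Let $H$ be a finite dimensional pointed pivotal Hopf algebra over $\C$ whose group $G$ of group-like elements is abelian. Its associated graded algebra is $\Nich\#\C G$, where $\Nich$ is a Nichols algebra. Let $\Skein_g$ be the admissible skein module of the surface of genus $g$ with one boundary circle, marked by the regular module. We define the stable homology $\St(H)$ from the groups $H_*(\Mod_g;\Skein_g^*)$ by adding handles labelled by group-like elements, see Definition~\ref{D:stable}. Theorem~\ref{T:main} says that for graded $H$ there is an isomorphism of bigraded vector spaces
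$$\St(H)\;\cong\;\Nich\otimes\MM\otimes\Sym\Big(\bigoplus_{i\ge0,\ j\ge2}\Tor^H_j(\C,\C)\,u^i\Big),\qquad \deg\big(\Tor_j^H\,u^i\big)=j+2i-2 .$$
This is the formula of Cohen and Madsen for a non-existent classifying space of $H$, corrected by a boundary factor. Although $\Skein_g$ is an ordinary, underived skein module, its mapping class group action thus sees the homology of $H$ in every degree. Theorem~\ref{T:lifting} extends the formula to non-graded $H$, provided $\gr H$ has no odd homology.

The proof identifies $\Skein_g^*$ with the cohomology of a perverse sheaf on the symmetric powers of the surface (Theorem~\ref{T:model}). Models of this type go back to \cite{FW,BFS}. Homological models in positive genus appear in \cite{BPS} and, for quantum $\mathfrak{sl}_2$, in \cite{DM}. We use the description of the sheaf in the plane due to Kapranov and Schechtman \cite{KS}, which is related to \cite{ETW}. We then stratify by multiplicities and compute the contribution of each stratum with a theorem of Galatius and Randal-Williams \cite{GRW}. The way marked points split off follows \cite{BT}, and the use of Hodge weights to assemble the strata is in the spirit of \cite{Lo}.

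Section~\ref{S:examples} contains three examples. For the Taft algebras of odd order we obtain the dimensions of the cohomology groups at finite genus, in an explicit range. For the small quantum group $u_q(\g)$ the odd stable homology vanishes, and $\Tor^H$ is dual to the ring of functions on the nilpotent cone. The last example has non-zero first cohomology in every large genus.

Several questions are left open. We compute $\St(H)$ additively and do not discuss products. The module $\Skein_g^*$ is filtered by a height, and our explicit range covers only heights that are small compared with $g$. We do not treat closed surfaces or Hopf algebras that are not pointed.

\section{Preliminaries}
\subsection{Pointed Hopf algebras}
All vector spaces and homology groups are over $\C$. Let $H$ and $G$ be as in the introduction. Let $\gamma\in G$ be the pivot, so that $S^2(h)=\gamma h\gamma^{-1}$. By \cite[Theorem 2]{An}, the graded Hopf algebra of the coradical filtration is $\gr H=\Nich\#\C G$, where $\Nich=\bigoplus_n\Nich_n$ is the Nichols algebra of $V=\Nich_1$. We call $n$ the \emph{height}, and we say that $H$ is \emph{graded} if $H=\gr H$.

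A \emph{label} is a $G$-graded $G$-module. The label $V$ has a basis $x_i$ with degrees $g_i$ and characters $\chi_i$. In $\gr H$ we have
$$\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\qquad S(x_i)=-g_i^{-1}x_i,\qquad hx_ih^{-1}=\chi_i(h)x_i\quad(h\in G).$$
The braiding of $V$ is $x_i\otimes x_j\mapsto\chi_j(g_i)\,x_j\otimes x_i$. Since $S^2(x_i)=\chi_i(g_i)^{-1}x_i$, the pivot satisfies
\begin{equation}\label{E:pivot}
\chi_i(g_i\gamma)=1 .
\end{equation}
Let $T_{j,n}$ be the part of height $n$ of $\Tor_j^{\Nich}(\C,\C)$. It is a label, and $\Tor_j^{\gr H}(\C,\C)=\bigoplus_n(T_{j,n})_G$. No $\chi_i$ is trivial, since otherwise $x_i$ would generate a polynomial algebra. Hence $\Tor_1^{\gr H}(\C,\C)=V_G=0$.

\subsection{Nichols algebras and perverse sheaves}
We write $\Conf_n(F)\subset\Sym^n(F)$ for the space of $n$ distinct unordered points of $F$, and $\jmath$ for this inclusion. The braiding turns $V[1]^{\otimes n}$ into a local system $\LL_n^\C$ on $\Conf_n(\C)$. It is placed in cohomological degree $-n$, and the shifts contribute the sign character. Let $\PP_n^\C$ be its intermediate extension to $\Sym^n(\C)$.

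\begin{theorem}[{\cite[Section 3.3]{KS}}]\label{T:KS}
The following identifications hold, naturally in $V$.
\begin{enumerate}
\item The functor $R\Gamma_c(\Sym^n(\R),-)$ takes the map $\jmath_!\LL_n^\C\to\PP_n^\C$ to the projection $V^{\otimes n}\to\Nich_n$, in degree zero.
\item The stalk of $\PP_n^\C$ at the divisor $n\cdot0$ has cohomology $T_{j,n}$ in degree $-j$.
\end{enumerate}
\end{theorem}
Part (1) is the Verdier dual of the form used in \cite{KS}, where one takes cohomology with support in the real locus. By naturality, both parts respect the grading by $G$ and the action of $G$.

\subsection{Surfaces with connections}\label{SS:connections}
Let $\Sigma_g$ be a rectangle with $2g$ bands attached to its top side in interlaced pairs. Let $\Mod_g$ be its mapping class group relative to the boundary. Let $\partial^+$ be the union of the bottom and vertical sides, let $\partial^-$ be the remaining open interval of the boundary, and put $\Sigma_g^\circ=\Sigma_g\setminus\partial^+$. Let $c_1,\dots,c_{2g}$ be the cores of the bands, prolonged down to the bottom side. Placing rectangles side by side gives an open embedding $\Sigma_h^\circ\sqcup\Sigma_g^\circ\subset\Sigma_{h+g}^\circ$, which we call \emph{gluing}.

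Let $F$ be the complement of $r$ disjoint parametrized disks in $\Sigma_g$, and let $UF$ be its bundle of tangent directions. Let $Q\subset UF$ consist of the upward direction at a point of $\partial^+$ and of one base direction on the boundary of each disk. A \emph{connection} is a homomorphism $H_1(UF,Q;\Z)\to G$ which sends the clockwise fiber to $\gamma$. Its \emph{flux} around a disk is its value on the clockwise boundary, lifted by a vector field that extends over the disk. The set $\Con_{g,r}$ of connections carries an action of $G^r$ by gauge transformations at the inner base directions. Taking holonomies along the $c_j$ identifies $\Con_{g,0}$ with $G^{2g}$.

A connection evaluates ribbon graphs colored by $G$-modules. One splits the colors into characters, and lifts each resulting graph by its tangent directions to a relative cycle with coefficients in the character group. The condition on the fiber makes this evaluation compatible with the graphical calculus for the pivot $\gamma$.

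Gluing makes $\Pi=\bigsqcup_g\Con_{g,0}/\Mod_g$ into a monoid. It is commutative, because the mapping class exchanging two blocks of handles changes their loops by conjugation and $G$ is abelian. For a $\Pi$-module $K=\bigoplus_gK_g$, graded by genus, put
$$\St(K)=K\otimes_{\C[\Pi]}\C ,$$
where every element of $\Pi$ acts on $\C$ by $1$. Let $\MM=\varinjlim H_*(\Mod_g)$. By \cite{MW} it is the graded dual of $\C[\kappa_1,\kappa_2,\dots]$, with $\deg\kappa_i=2i$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.5]{GRW}}]\label{T:GRW}
Let $\theta:B\to BO(2)$ be a tangential structure with $B$ path connected. Consider the moduli space of connected $\theta$-surfaces with fixed non-empty boundary whose fundamental group maps onto $\pi_1(B)$, and suppose it is non-empty. After repeatedly adding an admissible handle, its homology becomes that of $\Omega^\infty MT\theta$. Gluing on a connected $\theta$-cobordism induces an isomorphism on this limit.
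\end{theorem}
Here a handle is admissible if the structure on a neighborhood of each of its two core curves extends over the plane.

\begin{proposition}\label{P:base}
\begin{enumerate}
\item The functor $\St$ is exact.
\item Fix $r$ fluxes. Let $K_g$ be the homology of the mapping class group of $F$, relative to its boundary, with coefficients in the span of the connections with these fluxes. Forgetting the connection and filling in the disks induces an isomorphism $\St(K)\cong\MM$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tilde G$ be the extension of $SO(2)$ by $G$ for which a $\tilde G$-structure on $TF$ is a $G$-bundle on $UF$ with monodromy $\gamma$ along the fibers. Let $\theta$ be the tangential structure with $B=B\tilde G$. The space of $\theta$-structures with fixed boundary condition has contractible components, indexed by connections. So $K$ is the homology of a moduli space of $\theta$-surfaces.

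Adding one handle of each type in $G^2$ makes any structure surjective on $\pi_1$, and one of these handles is admissible. By the last assertion of Theorem~\ref{T:GRW}, all of $\Pi$ acts invertibly on the limit considered there. Hence $K[\Pi^{-1}]$ is a sum of copies of $H_*(\Omega^\infty MT\theta)$, one for each possible holonomy of the outer boundary. The same assertion, applied to gluing a disk with $r$ holes on the left, reduces (2) to the case $r=0$.

In that case $K[\Pi^{-1}]$ is graded by the group completion $\Pi^{gp}$. Each graded piece is the homology of one component of $\Omega^\infty MT\theta$, and it maps isomorphically onto $\St(K)$. The group $\tilde G$ is compact and abelian, and its identity component is a circle. So $B\tilde G\to BSO(2)$, and with it $MT\theta\to MTSO(2)$, is a rational homology equivalence. This proves (2).

It also shows that $\pi_0MT\theta$ is finitely generated of rank one, so the genus homomorphism $\Pi^{gp}\to\Z$ has finite kernel. The functor $\St$ is obtained by inverting $\Pi$, taking the part of genus zero, and taking coinvariants of this finite group. Each of these operations is exact.
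\end{proof}

\section{Skein modules and their stable homology}
\subsection{Skein modules of bordered surfaces}
Consider the pivotal category of finite dimensional $H$-modules and its ideal of projective objects. Let $\Skein_g$ be the admissible skein module of $\Sigma_g$ in the sense of \cite{CGP,RST}, spanned by graphs which meet the boundary in a single point of the bottom side. The edge at that point is oriented inwards and colored by the regular module $H$. Because of this edge, every graph and every interior skein relation is admissible. Put $W_g=\Skein_g^*$.

\begin{proposition}\label{P:filtered}
There is an isomorphism $W_g\cong H^{\otimes2g}$. The action of $\Mod_g$ preserves the filtration by total height, and the associated graded representation is the representation $W_g$ of $\gr H$. If $H$ is graded, then each homogeneous part $W_g^m$ is a subrepresentation.
\end{proposition}
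\begin{proof}
Call a graph \emph{standard} if its boundary edge ends at a coupon in the rectangle, from which one edge runs along each $c_j$, with color $X_j$. The coupon is an element of $\Hom_H(H,Y)=Y$, where $Y$ is a tensor product of the $X_j$ and the $X_j^*$. By excision \cite{RST}, standard graphs span $\Skein_g$, and the only relations slide morphisms along the bands. The coend of $X\otimes X^*$ is $H^*$, by taking matrix coefficients. Hence $\Skein_g\cong(H^*)^{\otimes2g}$.

To evaluate $h_1\otimes\dots\otimes h_{2g}$ on an arbitrary graph, one lets $h_j$ act on the tensor product of the strands passing through the $j$-th band and applies the graphical calculus. Apply this to the image of a standard graph under a mapping class $f$. We see that $f$ acts by a composite of coproducts, antipodes, permutations, products and multiplications by $\gamma^{\pm1}$ which depends only on $f$ (see \cite{MV} for explicit formulas). All of these maps are filtered, and they induce the corresponding maps of $\gr H$.
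\end{proof}

We normalize the isomorphism so that the part of height zero is $\C[G^{2g}]=\C[\Con_{g,0}]$. Gluing corresponds to the equivariant map $W_g\otimes W_h\to W_{g+h}$ which concatenates tensors. Gluing a connection on the right therefore makes $\bigoplus_gH_*(\Mod_g;W_g)$ into a $\Pi$-module.

\subsection{Stable homology}
\begin{definition}\label{D:stable}
The \emph{stable homology} of the skein modules of $H$ is
$$\St(H)=\St\Big(\bigoplus_gH_*(\Mod_g;\Skein_g^*)\Big).$$
\end{definition}
In other words, we identify each class with all of its images under the maps $w\mapsto w\otimes a\otimes b$, for $a,b\in G$. The dual of $\St_d(H)$ consists of the sequences of classes in $H^d(\Mod_g;\Skein_g)$ which are compatible with the transposes of these maps. If $\gamma$ generates $G$ and has odd order, then $\St(H)$ is the ordinary direct limit, see Subsection~\ref{SS:borel}.

Define the bigraded space
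$$U=\bigoplus_{i\ge0}\ \bigoplus_{n\ge1}\ \bigoplus_j\ (T_{j,n})_G\,u^i ,$$
where $(T_{j,n})_G\,u^i$ has degree $j+2i-2$ and height $n$. Only terms with $j\ge2$ are non-zero, so $U$ has no elements of negative degree. We place $\Nich$ in degree zero and $\MM$ in height zero. Symmetric algebras are taken in the graded sense with respect to the degree.

\begin{theorem}\label{T:main}
If $H$ is graded, there is an isomorphism of vector spaces, respecting degree and height,
$$\St(H)\cong\Nich\otimes\MM\otimes\Sym(U).$$
\end{theorem}
The proof occupies Sections~\ref{S:model} and~\ref{S:proof}. We first record what it implies in general.

\begin{theorem}\label{T:lifting}
Suppose that $\Tor^{\gr H}_*(\C,\C)$ vanishes in odd degrees. Then $\St(H)$ vanishes in odd degrees, and for the filtration by height
$$\gr\St(H)\cong\Nich\otimes\MM\otimes\Sym(U).$$
Moreover $\Tor^{\gr H}_*(\C,\C)\cong\gr\Tor^H_*(\C,\C)$.
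\end{theorem}
\begin{proof}
Let $F_mW_g$ be the part of height at most $m$. By Propositions~\ref{P:base} and~\ref{P:filtered}, there is a long exact sequence relating the stable homologies of $F_{m-1}W$, of $F_mW$, and of the representation $W^m$ of $\gr H$. The last of these is concentrated in even degrees, by Theorem~\ref{T:main}. By induction on $m$ all three are, and the sequence breaks into short exact sequences. Now take the union over $m$. The same argument applies to the filtration of the bar complex of $H$.
\end{proof}

\section{Skeins and symmetric powers}\label{S:model}
In this section and the next, $H$ is graded.

\subsection{A perverse sheaf}
Given $r$ disjoint parametrized disks in $\Sigma_g$ and labels $Y_1,\dots,Y_r$, put
$$\langle Y_1,\dots,Y_r\rangle=\Big(\bigoplus_{a\in\Con_{g,r}}Y_1^a\otimes\dots\otimes Y_r^a\Big)_{G^r},$$
where $Y_i^a$ is the component of $Y_i$ whose degree is the $i$-th flux of $a$. As the disks move, this space forms a local system on the framed ordered configuration space. The construction is exact in each variable and commutes with simultaneous permutations of disks and labels.

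A full rotation of the $i$-th disk acts on the component of degree $h$ of $Y_i$ by $(h\gamma)^{\pm1}$. On $V$ this action is trivial, by \eqref{E:pivot}. Therefore $\langle V[1],\dots,V[1]\rangle$ descends to a shifted local system $\LL_m$ on $\Conf_m(\Sigma_g)$. Its monodromy is finite. Let $\PP_m$ be its intermediate extension to $\Sym^m(\Sigma_g)$. To make sense of this at the boundary, we work on a slightly larger open surface and restrict.

\begin{lemma}\label{L:factor}
Let $D_1,\dots,D_r$ be disjoint parametrized disks and let $n_1+\dots+n_r=m$. On $\prod_i\Sym^{n_i}(D_i)$ there is an isomorphism
$$\PP_m\cong\langle\PP^\C_{n_1},\dots,\PP^\C_{n_r}\rangle ,$$
where the tensor products on the right are external. It is compatible with moving the disks, with permuting them (with Koszul signs), and with the maps from $\jmath_!\LL$.
\end{lemma}
\begin{proof}
A connection on the complement of the points consists of a connection outside the disks and a connection inside each disk, with matching fluxes, up to gauge transformations at the base directions. The inside connections, together with the vectors of $V$, form a local system with fiber $V[1]^{\otimes n_i}$. Exchanging two adjacent points carries one of them across the flux of the other, so the monodromy is the braiding. This proves the formula on the open stratum. Intermediate extension commutes with external products, direct sums and coinvariants of finite groups.
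\end{proof}

\subsection{Comparison with skeins}
\begin{theorem}\label{T:model}
The complex $R\Gamma_c(\Sym^m(\Sigma_g^\circ),\PP_m)$ is concentrated in degree zero, where it is isomorphic to $W_g^m$ as a representation of $\Mod_g$. Under this isomorphism, concatenation of tensors corresponds to extension by zero along the gluing embeddings.
\end{theorem}
\begin{proof}
We compare both sides with the cohomology of $\jmath_!\LL_m$.
\vspace{2pt}

\noindent\textbf{Step 1}. We restrict to the arcs, as in \cite{Bi}. Put $C=\bigcup_jc_j\cap\Sigma_g^\circ$. The complement $\Sigma_g^\circ\setminus C$ is a disk containing the single open boundary interval $\partial^-$, so it is homeomorphic to $\R\times[0,\infty)$. Stratify the complement of the closed set $\Sym^m(C)$ by the number $k\ge1$ of points outside $C$. Translating these $k$ points upwards exhibits each piece as a product with $[0,\infty)$, compatibly with multiplicities. Hence each piece has no compactly supported cohomology, with coefficients in either $\jmath_!\LL_m$ or $\PP_m$. We may therefore restrict both complexes to $\Sym^m(C)$.

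Apply Lemma~\ref{L:factor} to thin strips around the arcs. After fixing the gauge at the initial point of each arc, the outside connection is given by one element of $G$ per arc. By Theorem~\ref{T:KS}(1), both cohomologies are concentrated in degree zero, and the equivariant map
$$p:H^0_c(\Sym^m(\Sigma_g^\circ),\jmath_!\LL_m)\to H^0_c(\Sym^m(\Sigma_g^\circ),\PP_m)$$
is the part of height $m$ of the projection $(T(V)\#\C G)^{\otimes2g}\to(\Nich\#\C G)^{\otimes2g}$. Here $T(V)$ is the tensor algebra.
\vspace{2pt}

\noindent\textbf{Step 2}. We attach a cycle to each skein. The dual of the source of $p$ is the $m$-th Borel--Moore homology of $\Conf_m(\Sigma_g^\circ)$ with coefficients in the dual local system. Let $\Gamma$ be a colored graph with a coupon on every component, and regard its coupons as vertices. The ways of placing $m$ distinct points on the open edges of $\Gamma$ form a union of $m$-cells. They are oriented by the edges once the points are ordered, and the dependence on the order is absorbed by the shift in $V[1]$.

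We define a linear form on $\LL_m$ over each cell. Push each point slightly to the left of its edge. Join it to the edge by a short edge colored by $V$, ending at a coupon colored by the action $V\otimes X\to X$. Restrict all colors to $G$, and put the vector $1\in H$ at the boundary. A connection on the complement of the points, together with vectors of $V$ at the points, evaluates the resulting graph as in Subsection~\ref{SS:connections}. This defines a chain $Z(\Gamma)$.

Let $x$ be one of the $x_i$, and let $h$ be its degree. Moving a point carrying $x$ from the right to the left of an upward edge changes the holonomy of that edge by $h$. So $S(x)=-h^{-1}x$ shows that $Z(\Gamma)$ is unchanged when an edge is reversed and its color dualized. The direction of the half turn made by the point is immaterial, by \eqref{E:pivot}. We may thus assume that all legs of a given coupon $f$ point upwards.

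Faces of cells where two points collide, or where a point reaches $\partial^+$, lie at infinity. Consider the faces where a point carrying $x$ reaches the coupon $f$. Transport that point to the left of the coupon. The contributions of the outgoing legs add up to
$$\Big(\sum h\otimes\dots\otimes h\otimes x\otimes1\otimes\dots\otimes1\Big)\circ f ,$$
which is $x\circ f$. Those of the incoming legs add up to $-f\circ x$. They cancel because $f$ is $H$-linear. Hence $Z(\Gamma)$ is a cycle.

Its class is invariant under isotopy. To check a skein relation, shrink its box to a point by a homotopy of the surface. The induced homotopy of $\Sym^m$ preserves the locus of non-reduced divisors. A cell having a point inside the box either drops in dimension or goes into that locus. The remaining cells form the cycle of the graph in which the box is replaced by a single coupon, colored by the evaluation of its contents. So the class of $Z(\Gamma)$ depends only on this evaluation, and linearly. We obtain a map
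$$Z:\Skein_g\to H^0_c(\Sym^m(\Sigma_g^\circ),\jmath_!\LL_m)^* ,$$
which is equivariant by construction.
\vspace{2pt}

\noindent\textbf{Step 3}. We evaluate $Z$ on a standard graph. Push its coupon down to $\partial^+$. The cells with a point on the boundary edge go to infinity, and the other edges become the arcs $c_j$. On the cell with $m_j$ points on $c_j$, the coefficient is the product of the matrix coefficients of the $X_j$, evaluated on $V^{\otimes m_j}\otimes\C G\subset T(V)\#\C G$. So the transpose of $Z$ is also the part of height $m$ of the projection $(T(V)\#\C G)^{\otimes2g}\to H^{\otimes2g}$.

Thus $p$ and the transpose of $Z$ are equivariant surjections with the same kernel, which gives the isomorphism. The statement on gluing follows from the description by arcs.
\end{proof}

\section{Computation of the stable homology}\label{S:proof}
The constructions of Section~\ref{S:model} are invariant under diffeomorphisms, so they can be carried out on the universal surface bundle over $B\Mod_g$. The strata considered below form locally trivial bundles. Their fiberwise compactly supported cohomology is a complex $N_g$ on $B\Mod_g$ with locally constant cohomology, and we write $H_*(\Mod_g;N_g)$ for its hyperhomology. Gluing makes the sum over $g$ into a $\Pi$-module, whose stable part we denote by $\St(N)$. Since $\St$ is exact, it may be applied to spectral sequences.

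\subsection{Marked points}
Let $E_{g,r}\to B\Mod_g$ be the bundle of ordered configurations of $r$ interior points. The tangent planes at the points give a map $E_{g,r}\to BSO(2)^r$. Its homotopy fiber is the bundle of framed configurations, which is the classifying space of the mapping class group of $\Sigma_g$ with $r$ disks removed.

Suppose that the local system $\langle Y_1,\dots,Y_r\rangle$ descends to $E_{g,r}$. Forgetting the connection maps it to the constant system $\bigotimes_i(Y_i)_G$. Together with the map $E_{g,r}\to B\Mod_g\times BSO(2)^r$, this gives
$$\phi:H_*(E_{g,r};\langle Y_1,\dots,Y_r\rangle)\to\MM\otimes\bigotimes_{i=1}^r\big(H_*(BSO(2))\otimes(Y_i)_G\big).$$
The map $\phi$ commutes with permutations. It is unchanged by gluing a connection on either side.

\begin{lemma}\label{L:decouple}
The map $\phi$ induces an isomorphism on stable homology.
\end{lemma}
\begin{proof}
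Compare the Serre spectral sequences over $BSO(2)^r$. It suffices to prove that the stable homology of the fiber maps isomorphically to $\MM\otimes\bigotimes_i(Y_i)_G$. The homology of the fiber is a sum, over all fluxes $h_1,\dots,h_r$, of the spaces
$$K\otimes_{G^r}\big((Y_1)_{h_1}\otimes\dots\otimes(Y_r)_{h_r}\big),$$
with $K$ as in Proposition~\ref{P:base}. The isomorphism $\St(K)\cong\MM$ given there is invariant under gauge transformations. Hence $G^r$ acts trivially on $\St(K)$, and the claim follows.
\end{proof}

\subsection{Interior divisors}
Put $I_g^m=R\Gamma_c(\Sym^m(\Int\Sigma_g),\PP_m)$.

\begin{proposition}\label{P:interior}
The space $\St(I^m)$ has a finite filtration whose associated graded space is the part of height $m$ of $\MM\otimes\Sym(U)$. Gluing a connection on the left acts as the identity on this associated graded space.
\end{proposition}
\begin{proof}
\textbf{Step 1}. We compute the first page of a spectral sequence. Filter $\Sym^m(\Int\Sigma_g)$ by the number $r$ of distinct points, and on each stratum filter $\PP_m$ by its truncations. Order the points and let $n_1,\dots,n_r$ be their multiplicities. By Lemma~\ref{L:factor} and Theorem~\ref{T:KS}(2), the cohomology sheaf in degree $-j$ is the sum of the local systems
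$$\langle T_{j_1,n_1},\dots,T_{j_r,n_r}\rangle,\qquad j_1+\dots+j_r=j .$$
In particular these descend to $E_{g,r}$. The fibers of $E_{g,r}$ are oriented manifolds of dimension $2r$. By Poincar\'e duality in the fibers, the first page is therefore
\begin{equation}\label{E:page}
\bigoplus_r\Big(\bigoplus_{n_i,\,j_i}H_{d+2r-j}\big(E_{g,r};\langle T_{j_1,n_1},\dots,T_{j_r,n_r}\rangle\big)\Big)_{\mathfrak S_r}
\end{equation}
in degree $d$. The symmetric group preserves the orientation and acts with Koszul signs in the $j_i$. By Lemma~\ref{L:decouple}, the stable part of the $r$-th summand is the part of height $m$ of $\MM\otimes\Sym^r(U)$. Gluing on the left commutes with $\phi$, so it acts on this page as the identity.
\vspace{2pt}

\noindent\textbf{Step 2}. We show that the stable differentials vanish. If $U$ is concentrated in even degrees, this is automatic. In general we use mixed Hodge modules \cite{Sa}.

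For $g\ge1$, model $B\Mod_g$ by the smooth variety of curves with a marked point and a non-zero tangent vector there. Model $\Int\Sigma_g$ by the punctured curve. Then all our strata are algebraic. The local system underlying $\LL_m$ has finite monodromy. After adding its Galois conjugates, it is a variation of Hodge structure of weight zero. So $\PP_m$ is pure of weight $m$, and the spectral sequence of genus $g$ carries weight filtrations for which the differentials are strict.

The cohomology sheaf of $\PP_m$ in degree $-j$ on a stratum is pure of weight $m-j$. Indeed, by Lemma~\ref{L:factor} it suffices to consider the stalk of $\PP_n^\C$ at $n\cdot0$. Scaling identifies this stalk with the global cohomology of $\PP_n^\C$. In degree $-j$ the former has weights at most $n-j$ and the latter has weights at least $n-j$.

Since $E_{g,r}$ is smooth, its $i$-th homology with these coefficients has weights at most $m-j-i$. Poincar\'e duality in the fibers adds $2r$. As $d=i+j-2r$, the space \eqref{E:page} has weights at most $m-d$.

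Next, $\phi$ kills all weights smaller than $m-d$. To see this, note that $\phi$ first projects the coefficients to a constant quotient. This projection factors through the maximal constant quotient, which is pure by semisimplicity and the theorem of the fixed part. Then $\phi$ pairs with monomials in the $\kappa_i$ and in the Euler classes at the marked points. These classes are algebraic, so they detect only the top weight of $H_i(E_{g,r})$.

Suppose that the stable differentials vanish before page $s$. Then the map from page $s$ in genus $g$ to the stable page $s$ is induced by $\phi$, and so it kills weights smaller than $m-d$ in degree $d$. A differential from degree $d$ to degree $d-1$ lands in weights at most $m-d$, which is smaller than $m-(d-1)$. Its image therefore dies stably. The stable page is spanned by the images of the pages of finite genus, so its differential vanishes. Induction on $s$ completes the proof.
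\end{proof}

\subsection{The boundary}
\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:model}, we may replace $W_g^m$ by $R\Gamma_c(\Sym^m(\Sigma_g^\circ),\PP_m)$. Filter this complex by the open sets of divisors having at most $k$ points on $\partial^-$, counted with multiplicity. The $k$-th stratum is $\Sym^k(\partial^-)\times\Sym^{m-k}(\Int\Sigma_g)$.

Apply Lemma~\ref{L:factor} to a thin strip around $\partial^-$, fixing the gauge at its left end. The flux of the strip only changes the holonomy along the outer side, which is unconstrained. So $\PP_m$ restricts to $\PP_k^\C\boxtimes\PP_{m-k}$ on the stratum. By Theorem~\ref{T:KS}(1), the $k$-th layer of the filtration is $\Nich_k\otimes I_g^{m-k}$, with trivial action on the first factor. We obtain a stable spectral sequence with columns
$$E^1_k=\Nich_k\otimes\St(I^{m-k}),\qquad 0\le k\le m .$$
By Proposition~\ref{P:interior}, it remains to show that every element of these columns is a permanent cycle.

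The first page vanishes in negative degrees, because $U$ does. Let $b\in\Nich_k$, and consider the spectral sequence of height $m=k$. The element $b\otimes1\in\Nich_k\otimes\MM_0$ has degree zero, so it is a permanent cycle. Hence there is $\tilde b\in\bigoplus_hW_h^k$ whose image in the last layer $\bigoplus_h\Nich_k\otimes\C[\Con_{h,0}]$ is a sum $\sum_wb_w\otimes w$ with $\sum_wb_w=b$.

Now let $m\ge k$ be arbitrary and let $x\in H_*(\Mod_g;I_g^{m-k})$. Extension by zero makes $x$ a class with coefficients in $W_g^{m-k}$, of filtration zero. Gluing adds the numbers of points on $\partial^-$. So gluing $\tilde b$ to the left of $x$ gives a class with coefficients in $W^m$ which has filtration $k$ and leading term $\sum_wb_w\otimes wx$. By Proposition~\ref{P:interior}, this equals $b\otimes x$ modulo lower terms of the finite filtration of $\St(I^{m-k})$. As $b$ and $x$ vary, these leading terms therefore span $E^1_k$. They are permanent cycles, so the spectral sequence degenerates.
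\end{proof}

\section{Examples}\label{S:examples}
\subsection{Quantum Borel subalgebras}\label{SS:borel}
Let $\g$ be a simple Lie algebra, let $\ell$ be a prime larger than its Coxeter number, and let $q$ be a primitive $\ell$-th root of unity. The small Borel subalgebra $u_q(\mathfrak b)=u^+\#\C G$ is graded and pivotal. By \cite{GK}, its cohomology is the ring of functions on the nilradical $\mathfrak n$, with linear functions in degree two. Theorem~\ref{T:main} gives
$$\St(u_q(\mathfrak b))\cong u^+\otimes\MM\otimes\Sym\Big(\bigoplus_{i\ge0,\ k\ge1}\Sym^k(\mathfrak n)\,u^i\Big),$$
where $\Sym^k(\mathfrak n)\,u^i$ has degree $2(i+k-1)$.

In rank one we can say more. Let $\ell\ge3$ be any odd integer. Let $H$ be the Taft algebra, with $G=\Z/\ell$ and $\Nich=\C[x]/(x^\ell)$. Write $\Skein_g^m$ for the summand of $\Skein_g$ dual to $W_g^m$.

\begin{corollary}\label{C:taft}
For the Taft algebra and $g\ge3(d+m)+10$, the dimension of $H^d(\Mod_g;\Skein_g^m)$ is the coefficient of $t^ds^m$ in
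$$\frac1{1-s}\ \prod_{n\ge1}\ \prod_{k=0}^{n+1}\frac1{1-t^{2n}s^{k\ell}} .$$
\end{corollary}
\begin{proof}
The pivot generates $G$, so connections are $\ell$-spin structures. Randal-Williams \cite{RW} proved that, for odd $\ell$ and $g\ge2$, these form a single orbit for each realizable boundary condition. Hence $\Pi^{gp}=\Z$, and $\St$ is the direct limit along any one handle. He also proved homological stability for moduli of $\ell$-spin surfaces, with any boundary conditions. Adding a handle is in particular an isomorphism on $H_i$ for $g\ge3i+7$.

By the Serre spectral sequence in Lemma~\ref{L:decouple}, the same holds for the groups $H_i(E_{g,r};-)$ in \eqref{E:page}. There $r\le j$ and $r\le m$, so in degrees at most $d+1$ we have $i\le d+m+1$. Adding a handle is thus an isomorphism in these degrees on all layers of our filtrations. It follows that $H_d(\Mod_g;W_g^m)$ is already stable in the stated range.

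Finally, $\Tor^{\Nich}$ has one class of degree $2k$ and height $k\ell$, and one of degree $2k+1$ and height $k\ell+1$, for each $k\ge0$. Only the former are invariant. So $U$ has one generator of degree $2n$ and height $k\ell$ whenever $1\le k\le n+1$. The generator with $n=0$ combines with $\Nich$ to give the factor $1/(1-s)$, and $\MM$ gives the factors with $k=0$.
\end{proof}

\subsection{Small quantum groups}
Keep $\g$ and the prime $\ell$ as above, and let $H=u_q(\g)$. This algebra is pointed and pivotal, but not graded. Its Nichols algebra is a twisted tensor product of $u^+$ and $u^-$. Let $\mathcal N$ be the nilpotent cone of $\g$.

\begin{corollary}
The stable homology of the skein modules of $u_q(\g)$ vanishes in odd degrees. Its associated graded space for the height filtration is
$$u^+\otimes u^-\otimes\MM\otimes\Sym\Big(\bigoplus_{i\ge0,\ k\ge1}\gr\C[\mathcal N]_k^*\,u^i\Big),$$
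where the summand indexed by $(i,k)$ has degree $2(i+k-1)$.
\end{corollary}
\begin{proof}
By \cite{DNN}, the homology of $u^+$ is the tensor product of two spaces. The first is $\Sym(\mathfrak n)$, with $\mathfrak n$ in degree two and trivial action of $G$. The second has one class for each element $w$ of the Weyl group. This class has degree the length of $w$, and $G$ acts on it through $\rho-w\rho$. The same holds for $u^-$, with the opposite characters. These characters are distinct for distinct $w$, because $\ell$ is a prime larger than the Coxeter number.

The twisted tensor product of minimal resolutions is a minimal resolution, so $\Tor^{\Nich}$ is the tensor product of the homologies of $u^+$ and $u^-$. An invariant class must involve the same $w$ in both factors, and hence has even degree. Thus Theorem~\ref{T:lifting} applies. By \cite{GK}, the space $\Tor^H_{2k}(\C,\C)$ is dual to $\C[\mathcal N]_k$.
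\end{proof}

For $\g=\mathfrak{sl}_2$ we have $\dim\C[\mathcal N]_k=2k+1$. So there are three generators in degree zero and, counting $\kappa_n$, exactly $(n+2)^2$ generators in each positive degree $2n$.

\subsection{A class of odd degree}
Let $\omega$ be a primitive cube root of unity and let $G=(\Z/3)^2$. Take
$$g_1=(1,0),\quad g_2=(0,1),\quad g_3=(1,1),\qquad \chi_1(a,b)=\omega^a,\quad\chi_2(a,b)=\omega^b,\quad\chi_3(a,b)=\omega^{-a-b}.$$
Then $\chi_i(g_i)=\omega$, and $\chi_i(g_j)\chi_j(g_i)=1$ for $i\ne j$. So $\Nich$ is generated by three skew-commuting elements whose cubes vanish. The element $\gamma=(-1,-1)$ is a pivot for $H=\Nich\#\C G$.

As a $G$-module, $\Tor^{\Nich}$ is the tensor product of the exterior algebra on $V$, with $V$ in degree one, and a polynomial algebra on three invariant classes of degree two. Since $\chi_1\chi_2\chi_3=1$, the top exterior power is invariant. It contributes to $U$ a generator of degree one and height three. By Theorem~\ref{T:main}, $H^1(\Mod_g;\Skein_g)\ne0$ for all large $g$. So these skein modules admit non-split extensions of the trivial representation, detected by $\Tor_3^H(\C,\C)$.

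\end{document}
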